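\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\x}{\otimes}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\Proj}{\mathbf{Proj}}
\DeclareMathOperator{\val}{val}

\title{Partial traces as matrix traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Malherbe, Scott, and Selinger
that each partially traced category has a faithful embedding into a
totally traced one, preserving and reflecting the trace. Our target is
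a standard compact closed category: matrices over a commutative
quantale, with idempotents split. An arrow is sent to the matrix of
all ways of naming its inputs and outputs, and the partial trace
becomes summation along the diagonal. The argument rests on a single
lemma.
\end{abstract}

\section{Introduction}

Haghverdi and Scott \cite{HS05}, in their work on the Geometry of
Interaction, weakened the traced monoidal categories of Joyal, Street,
and Verity \cite{JSV96} by allowing the trace to be undefined on some
arrows. Malherbe, Scott, and Selinger \cite{MSS12} showed that every
such partial trace is the restriction of a total trace on a larger
category. Their proof passes through a partial $\mathrm{Int}$-construction
and a completion of paracategories. Bagnol \cite{Bag15} later found a
more direct proof, using a quotient of a category of arrows
$A\x U\to B\x U$ with a private interface $U$. In both proofs, most of
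the work goes into building a new category, with its composition and
tensor, and verifying its laws.

The aim of this note is to avoid that work. From a partially traced
category we construct only a commutative quantale $Q$ of scalars. We
then represent each arrow $f$ by a matrix $Ff$ over $Q$, in such a way
that
\[
  F(\Tr^U f)_x^y=\sum_u\,(Ff)_{xu}^{yu}
\]
whenever $\Tr^U f$ exists. The laws of the target category are those
of matrix algebra, and the displayed formula is the only substantial
thing to prove. Even the functoriality of $F$ is a special case of it.

\section{Background}

We fix notation and recall the two kinds of categories involved.
Nothing in this section is new. For symmetric monoidal categories and
their coherence theorem, see \cite{Mac98}.

\subsection{Partially traced categories}

For possibly undefined expressions, $s\sqsubseteq t$ means that if $s$
is defined, then $t$ is defined and equal to it. We write $s\simeq t$
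when $s\sqsubseteq t$ and $t\sqsubseteq s$.

\begin{definition}[\cite{HS05,MSS12}]
A \emph{partially traced category} is a symmetric monoidal category
$\cC$ with partial functions
$\Tr^U:\cC(A\x U,B\x U)\rightharpoonup\cC(A,B)$ that obey the following
laws for all arrows of suitable types. Associativity and unit
isomorphisms are suppressed.
\begin{itemize}
\item \textbf{Naturality:}
  $h\circ\Tr^U(f)\circ g\sqsubseteq\Tr^U((h\x1_U)\circ f\circ(g\x1_U))$.
\item \textbf{Dinaturality:}
  $\Tr^U((1\x g)\circ f)\simeq\Tr^{U'}(f\circ(1\x g))$, where $g:U'\to U$.
\item \textbf{Strength:} $h\x\Tr^U(f)\sqsubseteq\Tr^U(h\x f)$.
\item \textbf{Vanishing I:} $\Tr^I(f)\simeq f$.
\item \textbf{Vanishing II:} if $\Tr^U(f)$ is defined, then
  $\Tr^{V\x U}(f)\simeq\Tr^V(\Tr^U(f))$.
\item \textbf{Yanking:} $\Tr^U(\sigma_{U,U})\simeq1_U$.
\end{itemize}
It is \emph{totally traced} if every $\Tr^U$ is a total function.
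\end{definition}

For isomorphisms $a:A\to A'$, $b:B\to B'$, and $c:U\to U'$, we have
\begin{equation}\label{eq-iso}
  \Tr^{U'}\bigl((b\x c)\circ f\circ(a\x c)^{-1}\bigr)
  \simeq b\circ\Tr^U(f)\circ a^{-1}.
\end{equation}
Indeed, dinaturality cancels $c$ against $c^{-1}$. Naturality then
gives one direction, and naturality for the inverse isomorphisms gives
the other.

\begin{definition}
Let $(F,m):\cC\to\cD$ be a strong symmetric monoidal functor from a
partially to a totally traced category. It \emph{preserves and
reflects the trace} if, for all $f:A\x U\to B\x U$ and $g:A\to B$,
\[
  \Tr^U(f)=g
  \quad\Longleftrightarrow\quad
  \Tr^{FU}(m_{B,U}^{-1}\circ Ff\circ m_{A,U})=Fg.
\]
The left-hand side includes the assertion that $\Tr^U(f)$ is defined.
\end{definition}

\begin{convention}\label{con-strict}
We take $\cC$ to be small, enlarging the universe if necessary. We
also replace $\cC$ by its usual strictification. The new objects are
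finite lists of the old objects, which we call \emph{sorts}. The
tensor of lists is concatenation, and arrows and traces are those of
the corresponding tensor products in the old category. The functor
$A\mapsto(A)$ is a symmetric monoidal equivalence under which the two
partial traces correspond, so this loses no generality.
\end{convention}

\subsection{Matrices over a quantale}

A \emph{commutative quantale} \cite{Ros90} is a complete lattice $Q$
with a commutative monoid structure whose multiplication distributes
over arbitrary joins. We write joins as sums. A \emph{matrix}
$\alpha:X\to Y$ between sets is a family of elements $\alpha_x^y\in Q$,
for $x\in X$ and $y\in Y$. With the usual operations
\[
  (\beta\circ\alpha)_x^z=\sum_y\alpha_x^y\,\beta_y^z,
  \qquad
  (\alpha\x\beta)_{xx'}^{yy'}=\alpha_x^y\,\beta_{x'}^{y'},
\]
sets and matrices form a symmetric monoidal category $\Mat(Q)$. Its
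structural isomorphisms are the permutation matrices of the canonical
bijections between cartesian products.

We write $\Proj(Q)$ for the result of splitting the idempotents of
$\Mat(Q)$. Its objects are pairs $(X,d)$, where $d:X\to X$ is an
idempotent matrix. Its arrows $(X,d)\to(Y,e)$ are the matrices $\alpha$
with $e\circ\alpha=\alpha=\alpha\circ d$, and the identity of $(X,d)$ is
$d$. It is symmetric monoidal, with $(X,d)\x(Y,e)=(X\times Y,d\x e)$ and
with the structural isomorphisms of $\Mat(Q)$ composed with the
idempotents. In particular, its symmetry has entries
\begin{equation}\label{eq-sym}
  \sigma_{xy}^{y'x'}=d_x^{x'}\,e_y^{y'}.
\end{equation}

Recall from \cite{JSV96} that a compact closed category, with units
$\eta:I\to U^*\x U$ and counits $\varepsilon:U\x U^*\to I$, is totally
traced by
$\Tr^U(\alpha)=(1\x\varepsilon)\circ(\alpha\x1)\circ(1\x\sigma)\circ(1\x\eta)$.

\begin{proposition}\label{prop-proj}
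$\Proj(Q)$ is compact closed, hence totally traced, and its trace is
\[
  (\Tr\,\alpha)_x^y=\sum_u\alpha_{xu}^{yu}.
\]
\end{proposition}

\begin{proof}
The dual of $(U,e)$ is $(U,e^{\mathsf T})$, with $\eta^{uv}=e_u^v$ and
$\varepsilon_{uv}=e_u^v$. That these are arrows, and that they satisfy
the two triangle identities, reduces in each case to $e\circ e=e$. The
trace of $\alpha$ has entries
$\sum_{u,v,w}e_u^v\,\alpha_{xv}^{yw}\,e_w^u$. This equals
$\sum_u\alpha_{xu}^{yu}$, because $\alpha$ absorbs $1\x e$ on both sides.
\end{proof}

\section{The quantale of a partially traced category}

From now on, $\cC$ is a partially traced category as in
Convention~\ref{con-strict}. Our goal in this section is a quantale in
which the traces of $\cC$ become sums.

\subsection{Terms and their values}

We use the abstract index notation of Penrose \cite{Pen71}; see
Kissinger \cite{Kis13} for its connection with totally traced
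categories. Unlike these authors, we put no restriction on repeated
indices, and we do not rename contracted ones.

A \emph{name} of sort $P$ is a pair $(P,n)$ with $n\in\mathbb N$. For an
object $A=(P_1,\dots,P_k)$, let $N_A$ be the set of all lists of $k$
names of respective sorts $P_1,\dots,P_k$. A list of names is
\emph{simple} if no name occurs in it twice. A permutation $\pi$ of the
$k$ positions turns $x\in N_A$ into $\pi x\in N_{\pi A}$, and it
determines a symmetry isomorphism $\pi:A\to\pi A$ in $\cC$. By
coherence, these isomorphisms compose and tensor as the permutations do.

\begin{definition}
A \emph{term} $f_x^y$ consists of an arrow $f:A\to B$ and lists
$x\in N_A$ and $y\in N_B$, taken up to \emph{reordering}:
\[
  f_x^y=(\rho\circ f\circ\pi^{-1})_{\pi x}^{\rho y}
  \qquad\text{for all permutations $\pi,\rho$.}
\]
We write $M$ for the set of terms, with the multiplication
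$f_x^y\,g_{x'}^{y'}=(f\x g)_{xx'}^{yy'}$.
\end{definition}

The multiplication respects reordering. It is associative and unital
by strictness, and commutative by naturality of the symmetry, so $M$
is a commutative monoid. If $x$ and $y$ are simple, then only the
identity permutations fix them, so $f_x^y=g_x^y$ implies $f=g$.

A term is \emph{linear} if its lower and upper lists are both simple.
By moving the names common to both lists to the end, a linear term can
be put in the \emph{standard form} $f_{xu}^{yu}$, where
$f:A\x U\to B\x U$, $u\in N_U$, and the list $xyu$ is simple.

\begin{definition}
The \emph{value} of a linear term in standard form is the term
\[
  |f_{xu}^{yu}|\simeq(\Tr^Uf)_x^y,
\]
which is defined just when the trace is. Non-linear terms have no
value. For $S\subseteq M$, we write $\val S$ for the set of values of
those elements of $S$ that have one.
\end{definition}

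Two standard forms of one term differ by separate permutations of $x$,
$y$, and $u$. So by (\ref{eq-iso}), neither the value nor its existence
depends on the form chosen.

\subsection{The definition of $Q$}

The subsets of $M$ form a commutative quantale under union and
elementwise multiplication. We identify two subsets when they have the
same values in every context:
\[
  S\approx S'
  \quad\Longleftrightarrow\quad
  \val(tS)=\val(tS')\ \text{ for all }t\in M.
\]
This equivalence relation respects arbitrary unions, because $\val$
preserves them. It also respects products, because
$\val(tRS)=\bigcup_{r\in R}\val(trS)$.

\begin{definition}
$Q$ is the commutative quantale of subsets of $M$ modulo $\approx$. We
write $[s]\in Q$ for the class of a singleton $\{s\}$.
\end{definition}

Thus $[s][s']=[ss']$, and $\sum_i[s_i]$ is the class of the set of all
the $s_i$. Taking $t=1$ in the definition of $\approx$ shows that
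$\val$ is well defined on $Q$.

\subsection{Traces are sums}

We come to the central lemma. The idea is that a given context
discards the summands whose names clash with it, and gives all the
remaining summands the same value. Since sums in $Q$ are unions, it
does not matter how many remain.

\begin{lemma}\label{lem-sum}
Let $f:A\x U\to B\x U$ and $\Tr^Uf=g$. Then for all $x\in N_A$ and
$y\in N_B$,
\[
  \sum_{u\in N_U}[f_{xu}^{yu}]=[g_x^y].
\]
\end{lemma}

\begin{proof}
Multiplying by a context $t=h_p^q$ turns $f_{xu}^{yu}$ into
$(h\x f)_{pxu}^{qyu}$ and $g_x^y$ into $(h\x g)_{px}^{qy}$. By strength,
$\Tr^U(h\x f)=h\x g$, so this is another instance of the hypothesis. It
therefore suffices to show, for every instance, that
\[
  \val\{f_{xu}^{yu}\mid u\in N_U\}=\val\{g_x^y\}.
\]
If $x$ or $y$ is not simple, both sides are empty. Otherwise, we may
reorder so that $x=x'v$ and $y=y'v$, where $v\in N_V$ and $x'y'v$ is
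simple. By naturality, the reordered arrows still satisfy $\Tr^Uf=g$.
The term $f_{x'vu}^{y'vu}$ is linear exactly when $x'y'vu$ is simple.
Such a $u$ exists, since each sort has infinitely many names. For every
such $u$, vanishing~II gives
\[
  |f_{x'vu}^{y'vu}|
  \simeq(\Tr^{V\x U}f)_{x'}^{y'}
  \simeq(\Tr^Vg)_{x'}^{y'}
  \simeq|g_{x'v}^{y'v}|.\qedhere
\]
\end{proof}

\section{The representation theorem}

It remains to arrange the elements $[f_x^y]$ into matrices.

\begin{definition}
For $f:A\to B$ in $\cC$, let $Ff:N_A\to N_B$ be the matrix with entries
$(Ff)_x^y=[f_x^y]$. For an object $A$, let $FA=(N_A,F1_A)$.
\end{definition}

\begin{proposition}\label{prop-functor}
$F$ is a strong symmetric monoidal functor $\cC\to\Proj(Q)$.
\end{proposition}

\begin{proof}
Let $f:A\to B$ and $g:B\to C$, and put
\[
  k=\sigma_{B,C}\circ(f\x g)=(g\x1_B)\circ\sigma_{B,B}\circ(f\x1_B).
\]
By yanking and naturality, $\Tr^Bk=g\circ f$. By reordering,
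$f_x^y\,g_y^z=(f\x g)_{xy}^{yz}=k_{xy}^{zy}$. Lemma~\ref{lem-sum} now gives
\[
  (Fg\circ Ff)_x^z=\sum_y[k_{xy}^{zy}]=[(g\circ f)_x^z]=F(g\circ f)_x^z.
\]
In particular, $F1_A$ is idempotent and $F1_B\circ Ff=Ff=Ff\circ F1_A$.
So $F$ is a functor into $\Proj(Q)$.

Concatenation identifies $N_A\times N_B$ with $N_{A\x B}$, and $N_I$ is a
singleton. Under these identifications, $F(f\x g)=Ff\x Fg$ for any two
arrows, and $F1_I=1$, by the definition of the monoid $M$. The
identifications therefore supply natural isomorphisms
$m:FA\x FB\to F(A\x B)$ and $I\to FI$, which are coherent because
concatenation is associative and unital. We suppress them from now on.
Finally, reordering gives
\[
  (\sigma_{A,B})_{xy}^{y'x'}=(1_{A\x B})_{xy}^{x'y'}
  =(1_A)_x^{x'}\,(1_B)_y^{y'},
\]
so $F\sigma_{A,B}$ is the symmetry (\ref{eq-sym}).
\end{proof}

\begin{theorem}\label{thm-main}
For every partially traced category $\cC$, there is a faithful strong
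symmetric monoidal functor from $\cC$ to a totally traced category that
preserves and reflects the trace. The target can be taken to be the
compact closed category $\Proj(Q)$, for a commutative quantale $Q$.
\end{theorem}

\begin{proof}
We use the functor $F$ of Proposition~\ref{prop-functor}. Given objects
$A$ and $B$, choose $x\in N_A$ and $y\in N_B$ with $xy$ simple. For
$g:A\to B$, vanishing~I gives
\begin{equation}\label{eq-val}
  \val\bigl((Fg)_x^y\bigr)=\{g_x^y\}.
\end{equation}
Since $g_x^y$ determines $g$, the functor is faithful.

Now let $f:A\x U\to B\x U$. If $\Tr^Uf=g$, then $\Tr^{FU}Ff=Fg$ by
Proposition~\ref{prop-proj} and Lemma~\ref{lem-sum}. Conversely, suppose
that $\Tr^{FU}Ff=Fg$. Applying $\val$ to the $(x,y)$ entry and using
(\ref{eq-val}), we obtain
\[
  \val\{f_{xu}^{yu}\mid u\in N_U\}=\{g_x^y\}.
\]
So some $f_{xu}^{yu}$ has the value $g_x^y$. This term is linear, and
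since $xy$ is simple, it is already in standard form. Hence $\Tr^Uf$ is
defined and $(\Tr^Uf)_x^y=g_x^y$, that is, $\Tr^Uf=g$.
\end{proof}

\begin{remark}
The functor $F$ is also injective on objects, since names record their
sorts. Splitting idempotents cannot be avoided. In $\Mat(Q)$ the trace
of an identity is $0$ or $1$, hence idempotent, whereas for real vector
spaces under $\x$ the identity of $\mathbb R^2$ has trace $2$.
\end{remark}

\section{Discussion}

We have reproved the main theorem of \cite{MSS12}, including its compact
closed form. We have also shown that one family of targets suffices,
namely idempotent matrices over commutative quantales with the diagonal
sum as trace. We are not aware of this refinement in the literature,
even for total traces.

Several ingredients come from earlier work. Evaluating a formal
expression by one large partial trace, and absorbing inner traces by
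vanishing~II, is the mechanism behind both \cite{MSS12} and
\cite{Bag15}. Comparing expressions by their values in all contexts is
the familiar idea of a syntactic congruence. It is applied to paths in
\cite{MSS12}, and to subsets of a commutative monoid in Girard's phase
semantics \cite{Gir87}. The step that shortens the proof is to treat
abstract indices as actual matrix indices and to sum over them. As a
result, the only congruence needed is one on scalars. No composition,
tensor, or trace has to be defined on formal arrows, and no trace axiom
has to be verified for them.

The completions of \cite{MSS12} and \cite{Bag15} also have a universal
property, and we make no such claim for $\Proj(Q)$.
Theorem~\ref{thm-main} nevertheless applies to a free completion, however
it is constructed. Suppose that $J$ is universal among the
trace-preserving strong symmetric monoidal functors from $\cC$ to totally
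traced (or compact closed) categories. Then $F$ is monoidally isomorphic
to $L\circ J$ for a trace-preserving $L$. Since $F$ is faithful and
reflects the trace, so does $J$.

Our quantale is still built from the arrows of $\cC$, so we do not
settle the question raised in \cite{MSS12} of finding natural
completions of particular categories. It would be interesting to know
which partial traces can be represented over familiar quantales.

\end{document}
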